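\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LR}{\mathcal{LR}_n(s,p)}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Elementary Proof of the Wilks Theorem\\
for Spurious Fits in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A response can be fitted remarkably well by a few covariates picked from a
large pool, even if it is independent of all of them. Fan and Zhou (2016)
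proved a Berry--Esseen bound for the likelihood ratio of the best such fit in
generalized linear models. In this paper, we give a short proof of their
theorem, in which the most advanced quoted result is Bernstein's inequality.
The likelihood is maximized along rays, where convexity reduces the problem to
maximizing a parabola, so that no estimator is analyzed and no sample
covariance matrix is inverted. The Gaussian approximation and the
anti-concentration bound are proved in full. With $n$ observations and $s$ out
of $p$ covariates, the error is at most $C\{s\log(pn)\}^{7/8}n^{-1/8}$. This
implies the original bound and is free of the sparse condition number.
Changing one lemma gives the corresponding theorem for $L_1$ regression, with
no moment condition on the noise.
\end{abstract}

\section{Introduction}

Variable selection is routinely applied to data sets with many more covariates
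than observations. Among so many candidate models, some will fit well by
accident. A selected model is therefore convincing only if it beats the best
fit that an unrelated response would have achieved, and this comparison
requires the distribution of the best accidental fit.

In linear models, the relevant statistic is the maximum spurious correlation.
Its law was studied by \citet{CJ2012} and \citet{FGH2012} for one selected
covariate, and by \citet{FSZ2018} for many. \citet{FZ2016} went beyond linear
models by means of the best subset likelihood ratio, which they called the
goodness of spurious fit. Their main result, Theorem~3.1 in that paper, is a
high-dimensional form of the theorem of \citet{W1938}: in a generalized linear
model under the null, twice this statistic is close in distribution to a
maximum of dependent chi-squared variables, with an explicit error bound.

The original proof, which is the only one we know of, draws on several
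substantial results. It verifies in each submodel the five conditions of the
finite-sample Wilks theorem of \citet{S2013}. It passes from inverse sample
covariance matrices to their population versions using a random matrix bound
and deviation inequalities for quadratic forms \citep{V2012,S2012,SZ2015}. It
then applies a coupling inequality and an anti-concentration inequality from
\citet{FSZ2018}, which build on \citet{CCK2014}. Today the coupling could be
replaced by a central limit theorem for polytopes or rectangles
\citep{CCK2017,CCKK2026}. This would exchange one long imported argument for
another, and would leave the likelihood analysis as it is.

We use none of these results. After whitening the covariates, the sparse
parameters form a union of rays. Along each ray, the nonlinear part of the
loss has a nondecreasing chord slope. Once that slope is known on a bounded
interval, the likelihood ratio lies between the maxima of two parabolas. What
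remains is a maximum of finitely many standardized sums. We compare it with
its Gaussian counterpart by replacing one summand at a time, with no truncation
or coupling, and we obtain anti-concentration by translating the regions on
which a given index attains the maximum.

The ingredients have well-known origins. Splitting a convex loss into a score
and a remainder, and letting convexity do the localization, is the method of
\citet{P1991} and \citet{HP1993} in fixed dimension. Lindeberg's method was
combined with the soft maximum by \citet{C2005}. The stability of the softmax
weights, and the exponents $7/8$ and $1/8$ to which it leads, come from
\citet{CCK2013}. Polytope approximation of sparse chi-squared events appears in
\citet{CCK2017}. Up to constants, our anti-concentration bound is the equal
variance case of Theorem~3 in \citet{CCK2015}, and its proof is a finite-shift
version of the argument of \citet{N2003}, which integrates along the normals to
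the facets of a polytope. Our contribution is the reduction along whitened rays
and an arrangement in which each of these ideas takes only a few lines.

\subsection{Structure of the paper}

Section~\ref{sec2} recalls the statistic and Section~\ref{sec3} states the
results. Section~\ref{sec4} derives the main theorem from three lemmas, and its
$L_1$ analogue from one more. The appendix proves the lemmas.

\subsection{Notations}

We write $[p]=\{1,\dots,p\}$, $x_+=\max(x,0)$ and $\ip{u}{v}=u^\T v$. The
number of nonzero entries of $\beta$ is $\|\beta\|_0$, and
$\|\zeta\|_{\psi_2}=\sup_{k\ge1}k^{-1/2}(\E|\zeta|^k)^{1/k}$. The Kolmogorov
distance is $d(\zeta,\zeta')=\sup_t|\P(\zeta\le t)-\P(\zeta'\le t)|$. We quote
three textbook facts; see Lemmas~5.2 and 5.5 in \citet{V2012} and Theorem~2.10
in \citet{BLM2013}.
\begin{itemize}
\item[(F1)] The unit sphere of a Euclidean space of dimension at most $s$
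contains an $\epsilon$-net with at most $(1+2/\epsilon)^s$ points.
\item[(F2)] Up to absolute constant factors in $K$, the bound
$\|\zeta\|_{\psi_2}\le K$ is equivalent to $\E\exp(\zeta^2/K^2)\le e$ and, for
centered $\zeta$, to $\E e^{u\zeta}\le e^{K^2u^2}$ for all $u\in\R$.
\item[(F3)] (Bernstein) If $\zeta_1,\dots,\zeta_n$ are independent and
$\sum_i\E|\zeta_i|^k\le k!\,\nu c^{k-2}/2$ for all integers $k\ge2$, then
$\P\{|\sum_i(\zeta_i-\E\zeta_i)|>\sqrt{2\nu x}+cx\}\le2e^{-x}$ for all $x>0$.
\end{itemize}

\section{Goodness of spurious fit}\label{sec2}

Let $(Y_i,X_i)$, $i\in[n]$, be independent copies of $(Y,X)\in\R\times\R^p$.
We work throughout under the null model, in which $Y$ is independent of $X$.
For a convex loss $L_n$, the goodness of spurious fit of \citet{FZ2016} is
\[
\LR=L_n(0)-\inf_{\|\beta\|_0\le s}L_n(\beta).
\]

In a generalized linear model with canonical link and unit dispersion, $Y$ has
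conditional density $\exp\{y\,x^\T\beta^*-b(x^\T\beta^*)+c(y)\}$ given $X=x$,
where $b$ is convex, and
\begin{equation}\label{glm}
L_n(\beta)=\sum_{i=1}^n\{b(X_i^\T\beta)-Y_iX_i^\T\beta\}.
\end{equation}
The null model is $\beta^*=0$, so that $\E Y=b'(0)$ and
$\sigma^2:=\mathrm{Var}(Y)=b''(0)$. In $L_1$ regression, the response under the
null is pure noise, and
\begin{equation}\label{lad}
L_n(\beta)=\sum_{i=1}^n|Y_i-X_i^\T\beta|.
\end{equation}

\section{Null distribution of goodness of spurious fit}\label{sec3}

\subsection{Preliminaries}

Let $\Sigma=\E(XX^\T)$ and $G\sim N(0,\Sigma)$. The reference variable is
\[
R_0(s,p)=\max_{S\subseteq[p]:\,|S|=s}\|\Sigma_{SS}^{-1/2}G_S\|_2,
\]
where the Moore--Penrose inverse is used if $\Sigma_{SS}$ is singular.

\begin{condition}\label{condX}
The diagonal entries of $\Sigma$ equal one, and $X=\Sigma^{1/2}U$, where
$\E(UU^\T)=I_p$ and $\|\ip{v}{U}\|_{\psi_2}\le A_0$ for all unit vectors $v$.
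\end{condition}

\subsection{Generalized linear models}

\begin{condition}\label{condY}
For some $a_0,a_1,A_1>0$, the variable $\xi=\{Y-b'(0)\}/\sigma$ satisfies
$\E e^{u\xi}\le e^{a_0u^2/2}$ for all $u\in\R$, while $b''(0)\ge a_1$ and
$|b'''|\le A_1$ on $[-1,1]$.
\end{condition}

\begin{theorem}\label{thm1}
Consider the loss \eqref{glm} under the null model and Conditions~\ref{condX}
and \ref{condY}. For $p,n\ge3$ and $1\le s\le\min(p,n)$,
\begin{equation}\label{main}
\sup_{t\ge0}\big|\P\{2\LR\le t\}-\P\{R_0^2(s,p)\le t\}\big|
\le C\{s\log(pn)\}^{7/8}n^{-1/8},
\end{equation}
where $C$ depends only on $a_0,a_1,A_0,A_1$.
\end{theorem}

\begin{remark}
Theorem~3.1 of \citet{FZ2016} makes the same assumptions, with $b''\ge a_1$ on
all of $[-1,1]$, and bounds the left side of \eqref{main} by
\[
C\big[\{s\log(\gamma_spn)\}^{7/8}n^{-1/8}
+\gamma_s^{1/2}\{s\log(\gamma_spn)\}^2n^{-1/2}\big].
\]
Here $\gamma_s^2$ is the ratio of the largest to the smallest $s$-sparse
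eigenvalue of $\Sigma$. Since $\gamma_s\ge1$, their theorem follows from
Theorem~\ref{thm1}, with the same dependence of the constant. For an
unstandardized sparse correlation statistic, \citet{V2026} suggests a different
way to avoid sparse eigenvalues. We make no claim that the exponents in
\eqref{main} are optimal.
\end{remark}

\subsection{Linear median regression}

\begin{condition}\label{condL}
The response has a density $f$, and $\P(Y\le0)=1/2$. For some $a_2,A_3>0$, we
have $2f(0)\ge a_2$ and $|f(u)-f(0)|\le A_3|u|$ for $|u|\le1$.
\end{condition}

\begin{theorem}\label{thm2}
Consider the loss \eqref{lad} under the null model and Conditions~\ref{condX}
and \ref{condL}. For $p,n\ge3$ and $1\le s\le\min(p,n)$,
\[
\sup_{t\ge0}\big|\P\{2\LR\le t\}-\P[R_0^2(s,p)/\{2f(0)\}\le t]\big|
\le C\{s\log(pn)\}^{7/8}n^{-1/8},
\]
where $C$ depends only on $a_2,A_0,A_3$.
\end{theorem}

\begin{remark}
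This contains Theorem~3.2 of \citet{FZ2016}. Their Condition~3.4 bounds the
one-sided derivatives of $f$ on $[-1,1]$ by $A_3$ and requires
$2\max\{\P(Y>u),\P(Y\le-u)\}\le(1+a_2u)^{-1}$ for $u\ge0$. Taking $u=0$ gives
$\P(Y\le0)=1/2$, and letting $u\downarrow0$ gives $2f(0)\ge a_2$. Their
assumption that $\E|Y|^\kappa<\infty$ for some $\kappa>1$ is not needed.
\end{remark}

\section{Proofs}\label{sec4}

Set
\[
D=s\log(pn)\ge1,\qquad \delta=(D^3/n)^{1/8},\qquad \Delta=\delta\sqrt D .
\]
The bound to be proved is $C\Delta$. The letter $C$ denotes constants that
depend only on the parameters named in the theorem and may change from line to
line. We may assume $\Delta\le c_0$ for a small $c_0\in(0,1)$ depending on the
same parameters, since otherwise the theorems hold with constant $1/c_0$. Then
\begin{equation}\label{small}
n^{-1}\le\delta\le\Delta\le c_0,\qquad D^{3/2}n^{-1/2}=\delta^4,\qquad
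D^{5/2}n^{-1/2}\le\delta^2 .
\end{equation}
The finitely many inequalities below of the type $C\delta^2\le\delta$ hold by
the choice of $c_0$.

\subsection{Proof of Theorem~\ref{thm1}}

For $|S|=s$, let $A_S$ consist of the columns of $\Sigma^{1/2}$ indexed by $S$,
and let $V_S$ be their span. Let $T$ be the union of the unit spheres of the
spaces $V_S$. By (F1), choose a $(1/n)$-net of each sphere so that the union
$\N\subseteq T$ of these nets has $|\N|\le p^s(3n)^s\le e^{2D}$. For
$w\in\R^p$, put
\[
h(w)=\max_{v\in T}\ip{v}{w},\qquad M(w)=\max_{v\in\N}\ip{v}{w}.
\]
Take $G=\Sigma^{1/2}Z$ with $Z\sim N(0,I_p)$. Then $G_S=A_S^\T Z$ and
$\Sigma_{SS}=A_S^\T A_S$, so $\|\Sigma_{SS}^{-1/2}G_S\|_2$ is the length of the
projection of $Z$ onto $V_S$. Hence $R_0(s,p)=h(Z)$.

Each $v\in T$ is within $1/n$ of some $v'\in\N$ in the same space $V_S$.
Therefore, for all $w$,
\begin{equation}\label{net}
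|\ip{v-v'}{w}|\le h(w)/n,\qquad 0\le h(w)-M(w)\le h(w)/n,
\end{equation}
and in particular $0\le M\le h\le2M$. By (F2), for some $C_0\ge1$ depending
only on $A_0$,
\[
\E\exp\{h(U)^2/C_0\}\le\sum_{v\in\N}\E\exp\{4\ip{v}{U}^2/C_0\}\le e^{3D}.
\]
With $B=(20C_0D)^{1/2}$, the inequalities of Jensen and Markov now give
\begin{equation}\label{tail}
\|h(U)\|_{\psi_2}\le C\sqrt D,\qquad \P\{h(U)>B/2\}\le e^{-2D}\le n^{-2}.
\end{equation}
We take $C_0$ large enough that \eqref{tail} also holds with $Z$ in place of
$U$.

\medskip\noindent
\textbf{\textit{Step 1: Wilks approximation along rays.}}
Let
\[
W=\frac1{\sqrt n}\sum_{i=1}^n\xi_iU_i,\qquad
q(x)=b(x/\sigma)-b(0)-b'(0)x/\sigma .
\]
As $\beta$ ranges over the $s$-sparse vectors,
$\sigma\sqrt n\,\Sigma^{1/2}\beta$ ranges over the points $rv$ with $r\ge0$ and
$v\in T$. Writing $x_i=\sigma X_i^\T\beta=r\ip{v}{U_i}/\sqrt n$, we have
$L_n(0)-L_n(\beta)=\sum_i\{\xi_ix_i-q(x_i)\}$. Thus
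\begin{equation}\label{ray}
2\LR=\sup_{v\in T,\;r\ge0}r\{2\ip{v}{W}-K_v(r)\},\qquad
K_v(r)=\frac2r\sum_{i=1}^nq(x_i),
\end{equation}
with $K_v(0)=0$. The function $q$ is convex and nonnegative with $q(0)=0$, so
each $K_v$ is nondecreasing. The first lemma says that $K_v$ is nearly the
identity on a bounded interval.

\begin{lemma}\label{lem1}
With probability at least $1-3/n$,
\begin{equation}\label{slope}
|K_v(r)-r|\le2\delta\quad\text{for all $v\in T$ and $0\le r\le3B$.}
\end{equation}
\end{lemma}

Suppose that \eqref{slope} holds and $h(W)\le B$. For $r>3B$, monotonicity gives
$K_v(r)\ge3B-2\delta\ge2B\ge2\ip{v}{W}$, so these $r$ can be dropped from
\eqref{ray}. For $r\le3B$, the expression being maximized lies between the two
parabolas $2r(\ip{v}{W}\pm\delta)-r^2$. Their maxima over $v\in T$ and
$r\in[0,3B]$ are $\{h(W)\pm\delta\}_+^2$. Consequently,
\begin{equation}\label{wilks}
\big|\sqrt{2\LR}-h(W)\big|\le\delta .
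\end{equation}

\medskip\noindent
\textbf{\textit{Step 2: Gaussian approximation.}}
The next lemma uses only that $\xi$ is independent of $U$, with $\E\xi=0$,
$\E\xi^2=1$ and $\|\xi\|_{\psi_2}\le C$.

\begin{lemma}\label{lem2}
For every $t\in\R$,
\[
\P\{M(W)\le t\}\le\P\{M(Z)\le t+2\delta\}+C\Delta,
\]
and the same holds with $W$ and $Z$ interchanged.
\end{lemma}

The shift by $2\delta$ is removed by anti-concentration.

\begin{lemma}\label{lem3}
For every $t\in\R$ and $\epsilon>0$,
$\P\{t<M(Z)\le t+\epsilon\}\le\epsilon\,\E M(Z)+\epsilon^2/2$.
\end{lemma}

Since $\E M(Z)\le C\sqrt D$ by \eqref{tail}, the two lemmas yield
\begin{equation}\label{clt}
\sup_t\P\{t<M(Z)\le t+2\delta\}\le C\Delta,\qquad
d\big(M(W),M(Z)\big)\le C\Delta .
\end{equation}

\medskip\noindent
\textbf{\textit{Step 3: Completion of the proof.}}
By \eqref{clt} and \eqref{tail},
\[
\P\{h(W)>B\}\le\P\{M(W)>B/2\}\le\P\{M(Z)>B/2\}+C\Delta\le C\Delta .
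\]
By \eqref{net}, $h(w)\le B$ implies $|h(w)-M(w)|\le B/n\le\delta$. Together with
Step~1 and \eqref{tail}, this shows that both pairs
\[
(\zeta,\zeta')=\big(\sqrt{2\LR},\,M(W)\big)\quad\text{and}\quad
(\zeta,\zeta')=\big(R_0(s,p),\,M(Z)\big)
\]
satisfy $\P(|\zeta-\zeta'|>2\delta)\le C\Delta$. For either pair and every $t$,
\[
\P(\zeta'\le t-2\delta)-C\Delta\le\P(\zeta\le t)
\le\P(\zeta'\le t+2\delta)+C\Delta,
\]
so \eqref{clt} gives $d(\zeta,M(Z))\le C\Delta$. The triangle inequality proves
\eqref{main}. \qed

\subsection{Proof of Theorem~\ref{thm2}}

Multiplying $Y$ by $2f(0)$ multiplies $\LR$ by $2f(0)$. We may therefore assume
that $f(0)=1/2$ and that $|f(u)-1/2|\le A_3a_2^{-2}|u|$ for $|u|\le a_2$. Take
$\sigma=1$ and $\xi=\mathrm{sgn}(Y)$, which is a symmetric sign, and put
\[
q(y,x)=|y-x|-|y|+x\,\mathrm{sgn}(y).
\]
This function is convex and nonnegative in $x$, and vanishes at $x=0$. Hence
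\eqref{ray} holds with the nondecreasing functions
$K_v(r)=(2/r)\sum_iq(Y_i,x_i)$.

\begin{lemma}\label{lem4}
For these functions too, \eqref{slope} holds with probability at least $1-3/n$.
\end{lemma}

With Lemma~\ref{lem4} in place of Lemma~\ref{lem1}, Steps~1--3 apply without
change. \qed

\appendix
\section{Proofs of the lemmas}

\subsection{Proof of Lemma~\ref{lem1}}

Let $Q(v)=n^{-1}\sum_i\ip{v}{U_i}^2$, which has mean one for $v\in T$. Since
$\E\ip{v}{U}^{2k}\le k!\,C^k$, (F3) applies with $\nu=c=C/n$ and $x=3D$. By a
union bound and \eqref{tail}, with probability at least
$1-2e^{-D}-1/n\ge1-3/n$,
\[
\max_{v\in\N}|Q(v)-1|\le C\sqrt{D/n}\qquad\text{and}\qquad
\max_{i\in[n]}h(U_i)\le B .
\]
On this event, \eqref{net} gives $|Q(v)-Q(v')|\le2B^2/n$, so the first bound
extends to all $v\in T$ with a larger $C$.

By Taylor's formula, $|2q(x)-x^2|\le A_1a_1^{-3/2}|x|^3$ for $|x|\le\sqrt{a_1}$.
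For $v\in T$ and $0<r\le3B$ we have $|x_i|\le rB/\sqrt n\le C\delta^4\le
\sqrt{a_1}$. As $\sum_ix_i^2=r^2Q(v)$, it follows from \eqref{small} that
\[
|K_v(r)-r|\le r|Q(v)-1|+\frac{Cr^2B^3}{\sqrt n}
\le\frac{CD^{5/2}}{\sqrt n}\le C\delta^2\le2\delta .
\]
This is \eqref{slope}. \qed

\subsection{Proof of Lemma~\ref{lem2}}

Let $\lambda=2D/\delta$, and define the soft maximum and its weights by
\[
F(w)=\frac1\lambda\log\sum_{v\in\N}e^{\lambda\ip{v}{w}},\qquad
\pi_w(v)=e^{\lambda\{\ip{v}{w}-F(w)\}}.
\]
Then $M\le F\le M+\delta$ and $\sum_{v\in\N}\pi_w(v)=1$. Fix a smooth
$\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and
let $g(w)=\chi(\{F(w)-t\}/\delta)$. Since
$I(M\le t)\le g\le I(M\le t+2\delta)$, it suffices to show that
$|\E g(W)-\E g(Z)|\le C\Delta$.

For $w,z\in\R^p$, the first three derivatives of $\tau\mapsto F(w+\tau z)$ are
\[
m_1,\qquad \lambda(m_2-m_1^2),\qquad \lambda^2(m_3-3m_1m_2+2m_1^3),
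\]
where $m_j=\sum_v\pi_{w+\tau z}(v)\ip{v}{z}^j$. By H\"older's inequality, each
of $|m_1|^3$, $|m_1m_2|$ and $|m_3|$ is at most
$\sum_v\pi_{w+\tau z}(v)|\ip{v}{z}|^3$. Moreover, $|\ip{v}{z}|\le h(z)$ on $\N$,
so $\pi_{w+\tau z}\le e^{2\lambda h(z)}\pi_w$ for $0\le\tau\le1$. As
$\delta^{-3}+\lambda\delta^{-2}+\lambda^2\delta^{-1}\le7D^2\delta^{-3}$, the
chain rule and Taylor's formula give
\begin{equation}\label{taylor}
\Big|g(w+z)-g(w)-\ip{\nabla g(w)}{z}-\tfrac12z^\T\nabla^2g(w)z\Big|
\le\frac{CD^2}{\delta^3}\sum_{v\in\N}\pi_w(v)\,|\ip{v}{z}|^3e^{2\lambda h(z)}.
\end{equation}

Let $z_i=\xi_iU_i/\sqrt n$, and let $z_1',\dots,z_n'$ be independent
$N(0,I_p/n)$ vectors, independent of the data. If $z$ is either $z_i$ or $z_i'$,
then $\E z=0$, $\E(zz^\T)=I_p/n$ and $\E\ip{v}{z}^6\le Cn^{-3}$ for $v\in\N$. By
\eqref{tail}, $\E h(z)^k\le(Ck\sqrt{D/n})^k$ for $k\ge1$. Since
$\lambda\sqrt{D/n}=2\delta^3$ and $k^k\le e^kk!$, we obtain
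$\E e^{4\lambda h(z)}\le\sum_{k\ge0}(C\delta^3)^k\le2$. By the Cauchy--Schwarz
inequality,
\[
\E\big\{|\ip{v}{z}|^3e^{2\lambda h(z)}\big\}\le Cn^{-3/2}
\quad\text{for every }v\in\N .
\]
The weights sum to one. Hence, if $w$ is independent of $z$, the right side of
\eqref{taylor} has expectation at most $CD^2\delta^{-3}n^{-3/2}$.

Now $w_i=\sum_{j<i}z_j+\sum_{j>i}z_j'$ is independent of $(z_i,z_i')$. The
derivatives of $g$ are bounded, and the second-order Taylor polynomial at $w_i$
has the same expectation for the increments $z_i$ and $z_i'$. Telescoping, we
conclude that
\[
|\E g(W)-\E g(Z)|\le\sum_{i=1}^n|\E g(w_i+z_i)-\E g(w_i+z_i')|
\le\frac{CD^2}{\delta^3\sqrt n}=C\Delta,
\]
as required. \qed

\subsection{Proof of Lemma~\ref{lem3}}

For $v\in\N$, let $H_v$ be the set of $w$ such that $M(w)>t$ and $v$ is the
unique maximizer in the definition of $M(w)$. These sets are disjoint, and they
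cover $\{M>t\}$ up to finitely many hyperplanes. All elements of $\N$ are unit
vectors, so adding $\epsilon v$ to $w$ increases $\ip{v}{w}$ by $\epsilon$ and
every other $\ip{v'}{w}$ by at most $\epsilon$. Thus
$H_v+\epsilon v\subseteq H_v\cap\{M>t+\epsilon\}$. For $w\in H_v$, the standard
Gaussian density at $w+\epsilon v$ equals that at $w$ times
$e^{-\epsilon M(w)-\epsilon^2/2}$. Therefore
\begin{align*}
\P\{M(Z)>t+\epsilon\}&\ge\sum_{v\in\N}\P(Z\in H_v+\epsilon v)
=\E\big[I\{M(Z)>t\}\,e^{-\epsilon M(Z)-\epsilon^2/2}\big]\\
&\ge\P\{M(Z)>t\}-\epsilon\,\E M(Z)-\epsilon^2/2,
\end{align*}
where we used $e^{-x}\ge1-x$ and $M\ge0$. \qed

\subsection{Proof of Lemma~\ref{lem4}}

For $y\ne0$ we have $q(y,x)=2\int_0^x\{I(y\le u)-I(y\le0)\}\,du$; compare
Section~3A of \citet{HP1993}. Hence $q(y,\cdot)$ is $2$-Lipschitz and
$q(y,x)\le2|x|\,I(|y|\le|x|)$. For all real $u$,
\[
\P(|Y|\le|u|)\le C|u|,\qquad |2\P(Y\le u)-1-u|\le Cu^2 .
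\]
Indeed, these bounds follow by integrating $f$ when $|u|\le a_2$, and hold
trivially with a larger $C$ otherwise. The second one gives
$|2\E q(Y,x)-x^2|\le C|x|^3$ for all $x$.

Fix $v\in\N$ and $0<r\le4B$, and write $K_v(r)=\sum_i\zeta_i$ with
$\zeta_i=2q(Y_i,x_i)/r$. Conditioning on $U_i$, we find that
$|\E K_v(r)-r|\le Cr^2/\sqrt n$ and, for $k\ge2$,
\[
\sum_{i=1}^n\E|\zeta_i|^k
\le n\Big(\frac4{\sqrt n}\Big)^k\frac{Cr}{\sqrt n}\,\E|\ip{v}{U}|^{k+1}
\le k!\,\frac{Cr}{\sqrt n}\Big(\frac C{\sqrt n}\Big)^{k-2}.
\]
By (F3) with $x=4D$ and by \eqref{small}, with probability at least
$1-2e^{-4D}$,
\[
|K_v(r)-r|\le C\Big\{\Big(\frac{rD}{\sqrt n}\Big)^{1/2}
+\frac{D+r^2}{\sqrt n}\Big\}\le C\delta^2 .
\]
Take a union bound over $v\in\N$ and $r\in\{\delta,2\delta,\dots,J\delta\}$,
where $J=\lceil3B/\delta\rceil\le n\le e^D$, and intersect with the event
$\max_ih(U_i)\le B$. The resulting event has probability at least $1-3/n$. On
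it, the Lipschitz property and \eqref{net} give
$|K_v(r)-K_{v'}(r)|\le4B/\sqrt n\le C\delta^2$. Hence $|K_v(r)-r|\le\delta$ for
all $v\in T$ and $r\in\{0,\delta,\dots,J\delta\}$. Since $K_v$ is nondecreasing,
\eqref{slope} follows. \qed

\begin{thebibliography}{99}

\bibitem[Boucheron et~al.(2013)]{BLM2013}
Boucheron, S., Lugosi, G. and Massart, P. (2013).
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press.

\bibitem[Cai and Jiang(2012)]{CJ2012}
Cai, T.~T. and Jiang, T. (2012). Phase transition in limiting distributions of
coherence of high-dimensional random matrices.
\emph{J. Multivariate Anal.} 107, 24--39.

\bibitem[Chatterjee(2005)]{C2005}
Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.

\bibitem[Chernozhukov et~al.(2013)]{CCK2013}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations
and multiplier bootstrap for maxima of sums of high-dimensional random vectors.
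\emph{Ann. Statist.} 41, 2786--2819.

\bibitem[Chernozhukov et~al.(2014)]{CCK2014}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Gaussian approximation
of suprema of empirical processes. \emph{Ann. Statist.} 42, 1564--1597.

\bibitem[Chernozhukov et~al.(2015)]{CCK2015}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and
anti-concentration bounds for maxima of Gaussian random vectors.
\emph{Probab. Theory Related Fields} 162, 47--70.

\bibitem[Chernozhukov et~al.(2017)]{CCK2017}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems
and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.

\bibitem[Chernozhukov et~al.(2026)]{CCKK2026}
Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp
high-dimensional Gaussian approximations over rectangles without covariance
restrictions. arXiv:2611.21474.

\bibitem[Fan et~al.(2012)]{FGH2012}
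Fan, J., Guo, S. and Hao, N. (2012). Variance estimation using refitted
cross-validation in ultrahigh dimensional regression.
\emph{J. R. Stat. Soc. Ser. B} 74, 37--65.

\bibitem[Fan et~al.(2018)]{FSZ2018}
Fan, J., Shao, Q.-M. and Zhou, W.-X. (2018). Are discoveries spurious?
Distributions of maximum spurious correlations and their applications.
\emph{Ann. Statist.} 46, 989--1017.

\bibitem[Fan and Zhou(2016)]{FZ2016}
Fan, J. and Zhou, W.-X. (2016). Guarding against spurious discoveries in high
dimensions. \emph{J. Mach. Learn. Res.} 17(203), 1--34. arXiv:1512.01617.

\bibitem[Hjort and Pollard(1993)]{HP1993}
Hjort, N.~L. and Pollard, D. (1993). Asymptotics for minimisers of convex
processes. Preprint, arXiv:1107.3806.

\bibitem[Nazarov(2003)]{N2003}
Nazarov, F. (2003). On the maximal perimeter of a convex set in $\R^n$ with
respect to a Gaussian measure. In \emph{Geometric Aspects of Functional
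Analysis}, Lecture Notes in Math. 1807, 169--187. Springer.

\bibitem[Pollard(1991)]{P1991}
Pollard, D. (1991). Asymptotics for least absolute deviation regression
estimators. \emph{Econometric Theory} 7, 186--199.

\bibitem[Spokoiny(2012)]{S2012}
Spokoiny, V. (2012). Parametric estimation. Finite sample theory.
\emph{Ann. Statist.} 40, 2877--2909.

\bibitem[Spokoiny(2013)]{S2013}
Spokoiny, V. (2013). Bernstein--von Mises theorem for growing parameter
dimension. arXiv:1302.3430.

\bibitem[Spokoiny and Zhilova(2015)]{SZ2015}
Spokoiny, V. and Zhilova, M. (2015). Bootstrap confidence sets under model
misspecification. \emph{Ann. Statist.} 43, 2653--2675.

\bibitem[Vershynin(2012)]{V2012}
Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random
matrices. In \emph{Compressed Sensing: Theory and Applications}, 210--268.
Cambridge University Press.

\bibitem[Vijaykumar(2026)]{V2026}
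Vijaykumar, S. (2026). A scale-free density bound for Gaussian maxima.
arXiv:2605.29066.

\bibitem[Wilks(1938)]{W1938}
Wilks, S.~S. (1938). The large-sample distribution of the likelihood ratio for
testing composite hypotheses. \emph{Ann. Math. Statist.} 9, 60--62.

\end{thebibliography}
\end{document}
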